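\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\inv}{\mathop{\rm inv}\nolimits}
\newcommand{\ot}{\otimes}
\def\BC{{\mathbb C}}
\def\BE{{\mathbb E}}
\def\CC{{\mathcal C}}
\def\CK{{\mathcal K}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CR{{\mathcal R}}
\def\CT{{\mathcal T}}

\newtheorem{theorem}{\bfseries Theorem}
\newtheorem{proposition}{\bfseries Proposition}
\newtheorem{lemma}{\bfseries Lemma}
\newtheorem{ex}{\sc Example}

\begin{document}
\begin{center}
{\bf\large\sc
Tensor space representations of the Temperley--Lieb algebra \\
and irreducible localized endomorphisms of non-integer index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2mm}

\begin{abstract}
Let a Hermitian matrix $T$ of rank $r$ on $\BC^n\ot\BC^n$ satisfy the
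Temperley--Lieb relations with parameter $Q$. If both partial traces of $T$ are
scalar, then $Q^2=n^2/r$. This number is an integer when $Q<2$ and in the standard
examples with $Q\geq2$. We show that integrality fails in general: for all integers
$a\geq k\geq2$, an explicit solution with $n=ka$, $r=k^3$, $Q^2=a^2/k$ is built from
complex Hadamard matrices. As a consequence, an irreducible localized endomorphism
of the hyperfinite II$_1$ factor can have non-integer Jones index. The smallest
example is given by a $36\times36$ unitary matrix and has index $9/2$. For $a=k+1$,
the standard invariant is shown to be the Temperley--Lieb one.
\end{abstract}

\section{Introduction}

Write $M_n$ for the algebra of complex $n\times n$ matrices and $I$ for an identity
operator. For $T\in M_n\ot M_n$, put $T_{12}=T\ot I$ and $T_{23}=I\ot T$. We study
the system
\begin{align*}
&(\mathrm{T1}) && T^*=T, && T^2=Q\,T,\quad Q>0, \\
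&(\mathrm{T2}) && T_{12}T_{23}T_{12}=T_{12}, && T_{23}T_{12}T_{23}=T_{23}.
\end{align*}
For a nonzero solution, the matrices $T_{i,i+1}$ represent the Temperley--Lieb algebra
$TL_N(Q)$ on $(\BC^n)^{\ot N}$, and suitable combinations of $I$ and $T$ solve the
Yang--Baxter equation. The basic problem, pursued by Bytsko in \cite{By1,By2,By3}, is to
find which values of $n$, $Q$, and $r=\mathrm{rank}(T)$ are possible.

The solutions most closely tied to subfactor theory obey, in addition, the two-sided
Markov condition
\begin{align*}
&(\mathrm{T3}) && \tr_1T=\tr_2T=\frac nQ\,I, &&
\end{align*}
where $\tr_i$ is the trace over the $i$-th tensor factor. Since $\tr T=Qr$, this
condition gives $Q^2=n^2/r$. We call $Q^2$ the {\it index} of such a solution. It is
the Jones index of an associated subfactor (Proposition~\ref{Index} below).

There are several reasons to expect the index to be an integer. By Theorem~1 of
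\cite{By3}, every solution to (T1)--(T2) with $Q<2$ has $Q^2=n^2/r\in\{1,2,3\}$. The
standard solutions to (T1)--(T3) are the trivial one ($Q=1$), those of rank one
($Q=n$), and those of Hadamard type ($Q^2=r=n$, cf.\ \cite{AF,By3}). Their sums and
products again have integer index. Moreover, a fusion category acting on a tensor
product spin chain has integer dimensions \cite{EJ}, and integrality of the squared
dimensions has been derived, under physical assumptions, when lattice translations are
allowed in the fusion rules \cite{In,WIS}.

The same question arises for the endomorphisms of the hyperfinite II$_1$ factor
defined by a single finite unitary matrix. These are the localized endomorphisms of
\cite{CP}. The problem of computing their index was posed by Jones \cite{Jo2}; see
\cite{CP,CS} and the survey \cite{CHS}. To our knowledge, the index is an integer in
every irreducible case computed so far.

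In this article, we show that integrality fails in both settings. We construct
solutions to (T1)--(T3) of index $a^2/k$ for all $a\geq k\geq2$, so that every
denominator occurs. They realize infinitely many pairs $(n,r)$ which the constructions
of \cite{AF,By2,By3,LPW} do not reach for any value of $Q$. They also give irreducible
localized endomorphisms of non-integer index. For the indices $(k+1)^2/k$, we compute
all higher relative commutants.

The closest earlier result, which motivated the search for such solutions, is Bisch's
irreducible hyperfinite subfactor of index $9/2$ \cite{Bi}. It is built from infinite
dimensional commuting squares. In the construction below, one finite matrix determines
both the subfactor and its Jones projections. All proofs are collected in the Appendix.

\section{The subfactor of a solution and its index}

Let $X$ and $E$ be finite dimensional Hilbert spaces with $\dim E\geq2$. We write
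$\CR=\CR_E$ for the hyperfinite II$_1$ factor $\End(E)\ot\End(E)\ot\cdots$, and $\tau$
for normalized traces. A unitary map $G:X\ot E\to E\ot X$ will be called a {\it gate}.
Moving $X$ through $m$ copies of $E$ gives the unitary maps
\begin{equation}\label{Gm}
 G^{[m]}:X\ot E^{\ot m}\to E^{\ot m}\ot X,\qquad
 G^{[1]}=G,\quad G^{[m+1]}=(I\ot G)(G^{[m]}\ot I).
\end{equation}
The formulas
\begin{equation}\label{lam}
 \lambda_G(A)=(G^{[m]})^*\,(A\ot I)\,G^{[m]},\qquad A\in\End(E^{\ot m}),
\end{equation}
agree for different $m$ and preserve $\tau$. So they define a normal unital embedding
$\lambda_G:\CR\to\End(X)\ot\CR$.

Now let $X=\BC^n$ and $F=\BC^r$. A matrix of rank $r$ satisfies (T1) if and only if
\begin{equation}\label{TV}
 T=VV^*,\qquad V:F\to X\ot X,\qquad V^*V=Q\,I.
\end{equation}
Set
\begin{equation}\label{U}
 U=(V^*\ot I)(I\ot V):X\ot F\to F\ot X.
\end{equation}
We have
\[
 T_{12}T_{23}T_{12}=(V\ot I)\,UU^*\,(V^*\ot I),\qquad
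 T_{23}T_{12}T_{23}=(I\ot V)\,U^*U\,(I\ot V^*).
\]
Hence (T2) holds if and only if $U$ is unitary, which is the criterion of
\cite[Theorem~2]{By1}. Thus every solution of rank $r\geq2$ defines a gate $U$ and a
subfactor $\lambda_U(\CR)\subset M_n\ot\CR$.

\begin{proposition}\label{Index}
For a solution to (T1)--(T3) of rank $r\geq2$, we have
\[ [M_n\ot\CR:\lambda_U(\CR)]=Q^2=n^2/r. \]
\end{proposition}

We call a solution {\it irreducible} if $\lambda_U(\CR)$ has trivial relative commutant
in $M_n\ot\CR$. An irreducible solution is not a direct sum in the sense of \cite{By3}.
Indeed, the projection $P\in M_n$ onto a summand would satisfy $U(P\ot I)=(I\ot P)U$
and hence commute with $\lambda_U(\CR)$.

Our main result is the following.

\begin{theorem}\label{Main}
For any integers $a\geq k\geq2$, there exists a solution to (T1)--(T3) with
\begin{equation}\label{nrQ}
 n=ka,\qquad r=k^3,\qquad Q^2=\frac{a^2}{k}.
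\end{equation}
If $k<a<2k$, it can be chosen irreducible.
\end{theorem}

Rescaling $a$ and $k$ removes the upper bound on $a$.

\begin{proposition}\label{Values}
If $a>k$ and $k$ does not divide $a$, then $a^2/k$ is the index of an irreducible
solution to (T1)--(T3). In particular, every non-integer rational number that exceeds
its own denominator is the value of $Q$ for such a solution.
\end{proposition}

It matters that both partial traces appear in (T3). The family of solutions with
$n=r+1$ in \cite{By3} passes through the value $Q^2=(r+1)^2/r$, but for $r\geq2$ its two
partial traces are never scalar simultaneously. Its subfactor is reducible, of the
elementary locally trivial type \cite{Jo1,PP}.

\section{Solutions built from two Hadamard matrices}

\subsection{The gate}

Fix integers $k\geq2$ and $0\leq l<k$, and an alphabet $K=S\sqcup B$ with $|K|=k$ and
$|B|=l$. Throughout, including in sums, we use the convention
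\[ s,t\in S,\qquad b,c,d\in B,\qquad p,q,y,z\in K. \]
Let $\hat B=\{\hat b:b\in B\}$ be a second copy of $B$. We identify letters with
orthonormal basis vectors and set
\begin{equation}\label{spaces}
 E=\BC^K,\qquad Y=E\oplus\BC^{\hat B},\qquad X=E\ot Y,\qquad F=E^{\ot3}.
\end{equation}
So $\dim X=k(k+l)$ and $\dim F=k^3$.

Choose complex Hadamard matrices $\Phi=(\Phi_{yz})$ and $\Psi=(\Psi_{bc})$ of orders $k$
and $l$, for instance the Fourier matrices. That is, their entries have modulus one,
$\Phi\Phi^*=kI$, and $\Psi\Psi^*=lI$. Put
\begin{equation}\label{fg}
 f_y=\frac1{\sqrt k}\sum_z\Phi_{yz}\,z,\qquad
 g_b=\frac1{\sqrt l}\sum_d\Psi_{bd}\,d,\qquad
 g_{bc}=\frac1{\sqrt l}\sum_d\Psi_{bd}\bar\Psi_{dc}\,d .
\end{equation}
The vectors $f_y$ form an orthonormal basis of $E$. The vectors $g_b$ form an
orthonormal basis of $\BC^B$, and so do the vectors $g_{bc}$ for each fixed $c$.
Finally, define
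\[ p*s=s\ \ \text{if }p\in S,\qquad\quad p*s=p\ \ \text{if }p\in B. \]

For $p\in K$, let $W_p:Y\ot E\to E\ot Y$ be given by
\begin{equation}\label{Wp}
\begin{aligned}
 W_p(s\ot t)&=\bar\Phi_{p*s,\,t}\ s\ot f_t, \qquad &
 W_p(s\ot c)&=\bar\Phi_{p*s,\,c}\ s\ot\hat c,\\
 W_p(b\ot t)&=b\ot t, &
 W_p(b\ot c)&=\bar\Psi_{bc}\ b\ot g_c,\\
 W_p(\hat b\ot t)&=t\ot f_b, &
 W_p(\hat b\ot c)&=g_{bc}\ot\hat c .
\end{aligned}
\end{equation}
The right hand sides form an orthonormal basis of $E\ot Y$. Therefore $W_p$ is unitary,
and
\begin{equation}\label{W}
 W(p\ot x\ot y)=p\ot W_p(x\ot y),\qquad x\in Y,
\end{equation}
defines a gate $W:X\ot E\to E\ot X$. Observe that $p$ enters only through the phases in
the first line of (\ref{Wp}), and that the maps $W_s$, $s\in S$, all coincide.

\subsection{The solution}

Define vectors $\varphi_{py},\gamma_{by}\in Y$ by
\begin{equation}\label{phiga}
 \varphi_{pt}=f_{p*t},\qquad \varphi_{pc}=\hat c,\qquad
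 \gamma_{bt}=t,\qquad \gamma_{bc}=\bar\Psi_{bc}\,g_c,
\end{equation}
and vectors $u_p(q,y)\in Y\ot E\ot Y$ by
\begin{equation}\label{u}
 u_p(q,y)=\sqrt k\ q\ot W_q(\varphi_{pq}\ot y)+\sum_b\hat b\ot W_b(\gamma_{bq}\ot y).
\end{equation}

\begin{proposition}\label{Sol}
Let $V:F\to X\ot X$ be given by
\begin{equation}\label{V}
 V(p\ot q\ot y)=k^{-1/4}\ p\ot u_p(q,y).
\end{equation}
Then $T=VV^*$ is a solution to (T1)--(T3) with $n=k(k+l)$, $r=k^3$, and
$Q=(k+l)/\sqrt k$. Its gate (\ref{U}) is $U=W^{[3]}$, so that $\lambda_U=\lambda_W$.
\end{proposition}

\begin{proposition}\label{Irr}
For $0<l<k$, the solution of Proposition~\ref{Sol} is irreducible.
\end{proposition}

Let us indicate the idea. For $l=0$, the gate is that of the Hadamard type solution for
$\Phi$, with one spectator letter added. On words consisting only of letters from $B$,
it is equivalent to two copies of the corresponding gate for $\Psi$. The map $V$ pairs
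these copies with the unequal weights $\sqrt k$ and $\sqrt l$. This produces the value
\[ Q=\sqrt l\,\bigl(\sqrt{k/l}+\sqrt{l/k}\bigr) \]
by the same mechanism as in the varying $Q$ solutions of \cite{By3}. Taken alone, such a
pairing violates (T3). The transitions between $B$ and $S$ in (\ref{Wp}) mix the two
copies and restore (T3) exactly.

\begin{ex}\label{Small}
Take $K=\{0,1\}$, $B=\{0\}$, $\Phi_{yz}=(-1)^{yz}$, and $\Psi=(1)$. Write $|2\rangle$
for $\hat0$ and put $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. For $p=0,1$, we get
\begin{align*}
 u_p(0,0)&=\sqrt2\,|0,0,2\rangle+|2,0,0\rangle,\\
 u_p(0,1)&=\sqrt2\,|0,1,+\rangle+|2,0,1\rangle,\\
 u_p(1,0)&=|1,0,0\rangle+(-1)^p\,|1,1,2\rangle+|2,1,2\rangle,\\
 u_p(1,1)&=|1,0,1\rangle-(-1)^p\,|1,1,-\rangle+|2,1,-\rangle .
\end{align*}
Let $P$ be the orthogonal projection onto the span of the eight vectors
$|p\rangle\ot u_p(q,y)$ in $(\BC^2\ot\BC^3)^{\ot2}$. Then $T=\frac3{\sqrt2}P$ is an
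irreducible solution to (T1)--(T3) with $n=6$, $r=8$, and index $9/2$.
\end{ex}

\section{Some consequences}

\subsection{New values of $n$ and $r$}

Call a pair $(n,r)$ {\it split} if there are positive integers $m_i$ with $\sum_im_i=n$
and an involution $i\mapsto i'$ of the index set such that, for all $i$,
\begin{equation}\label{split}
 r\mid m_im_{i'},\qquad m_{i'}\mid r\,m_i .
\end{equation}
The pairs with $r\mid n^2$ are split, and so are the pairs $(m+m',mm')$. The property is
preserved by the operations
\[
 (n_1,r),\ (n_2,r)\mapsto(n_1+n_2,r),\qquad (n_1,r_1),\ (n_2,r_2)\mapsto(n_1n_2,r_1r_2).
\]
Hence it holds for the solutions to (T1)--(T2) constructed in \cite{AF,By2,By3,LPW}, and
for everything obtained from them by sums, tensor products, and fusion.

\begin{proposition}\label{New}
Let $k$ be an odd prime and $2\leq l\leq k-1$. The system (T1)--(T2) has a solution with
$(n,r)=(k^2+kl,\,k^3)$, and this pair is not split.
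\end{proposition}

The first case is $n=15$, $r=27$, $Q=5/\sqrt3$.

\subsection{Localized endomorphisms}

A unitary matrix $w\in M_n\ot M_n$ defines an endomorphism of
$\CR=M_n\ot M_n\ot\cdots$ by
\begin{equation}\label{sigma}
 \sigma_w(A)=\lim_{m\to\infty}(w_{12}w_{23}\cdots w_{m,m+1})\,A\,
 (w_{12}w_{23}\cdots w_{m,m+1})^* .
\end{equation}
On the core of the Cuntz algebra ${\mathcal O}_n$, it agrees with the localized
endomorphism $S_i\mapsto wS_i$, see \cite{CHS,CP}.

\begin{theorem}\label{Endo}
Let $0<l<k$ and $n=k(k+l)$. There is a unitary matrix $w\in M_n\ot M_n$ such that
\[ \sigma_w(\CR)'\cap\CR=\BC,\qquad [\CR:\sigma_w(\CR)]=\frac{(k+l)^2}{k}. \]
In particular, an irreducible localized endomorphism of index $9/2$ exists for $n=6$.
\end{theorem}

Izumi's endomorphisms of Cuntz algebras with irrational index \cite{Iz} are of a
different kind, since their unitaries do not lie in the core.

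\subsection{The standard invariant for $l=1$}

Given a solution of rank $r\geq2$, put $\CM_j=\End(X^{\ot j})\ot\CR$, and regard $\CM_j$
as a subalgebra of $\CM_{j+1}$ by means of $\mathrm{id}\ot\lambda_U$. If (T3) holds, the
proof of Proposition~\ref{Index} shows that $\CM_0\subset\CM_1\subset\CM_2\subset\cdots$
is a Jones tower with Jones projections
\[ e_j=Q^{-1}T_{j,j+1}\in\CM_{j+1}. \]
Let $\CT_j\subset\End(X^{\ot j})$ be the unital algebra generated by
$e_1,\ldots,e_{j-1}$.

\begin{theorem}\label{Std}
For the solution of Proposition~\ref{Sol} with $k\geq2$, $l=1$, and $\Psi=(1)$, we have
$\CM_0'\cap\CM_j=\CT_j$ for all $j\geq1$. Thus the subfactor, whose index is $k+2+1/k$,
has principal graph $A_\infty$.
\end{theorem}

For other constructions of hyperfinite subfactors with this principal graph, see
\cite{Bi,BC,Ki}.

\section{Some remarks}

\subsection{On defects in spin chains}

In the language of \cite{In,SS,WIS}, the gate $W$ moves a topological defect along a
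chain of $k$-level sites, and $V$ creates a pair of such defects out of three sites. The
defect is self-dual up to a translation, and its quantum dimension is $Q$. In these
terms, Example~\ref{Small} is an indecomposable defect of quantum dimension $3/\sqrt2$ on
a chain of qubits. By Theorem~\ref{Std}, its fusion rules are those of $SU(2)$, up to
translations.

This does not conflict with the weak integrality results of \cite{In,WIS}, which concern
fusion categories. It shows that finiteness of the set of simple defects is essential
there. Locality and the tensor product structure alone do not force weak integrality.

\subsection{On the possible indices}

We have not determined all indices of solutions to (T1)--(T3). If an index given by
Theorem~\ref{Main} has denominator $k>1$ in lowest terms, then it is at least
$(k+1)^2/k$, and this value is attained. We do not know whether the same bound holds for
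every solution. In particular, we do not know whether $9/2$ is the least non-integer
index.

\section*{Appendix}

We use two standard facts about an inclusion $\CN\subset\CM$ of II$_1$ factors with trace
preserving conditional expectation $\BE$. First, if finitely many elements $B_i\in\CM$
satisfy $A=\sum_iB_i\,\BE(B_i^*A)$ for all $A\in\CM$, then
$\sum_iB_iB_i^*=[\CM:\CN]\,I$ \cite{PP,Wa}. Second, the index is multiplicative, and
$\CN'\cap\CM$ is finite dimensional when the index is finite \cite{Jo1}.

For a gate $G$, let $G_{(j)}:X^{\ot j}\ot E\to E\ot X^{\ot j}$ be the gate that moves the
$j$ copies of $X$ through $E$ one at a time, starting with the last copy. The composition
of $j$ successive embeddings $\mathrm{id}\ot\lambda_G$ is $\lambda_{G_{(j)}}$. We denote
by $\BE_j$ the trace preserving conditional expectation onto $\CM_j$.

\begin{proof}[\bf Proof of Proposition~\ref{Index}]
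By (\ref{U}),
\[ (I\ot U)(V\ot I)=(I\ot V^*\ot I)(V\ot V)=(U^*\ot I)(I\ot V). \]
So $U_{(2)}(V\ot I)=I\ot V$. Iterating, we obtain an equality of maps on $F^{\ot(m+1)}$:
\begin{equation}\label{slide}
 (U^{[m]}\ot I)(I\ot U^{[m]})(V\ot I)=I\ot V .
\end{equation}
Identify $\CR$ with $\End(F)\ot\CR$ and view $V$ as a rectangular matrix over $\CR$. Then
(\ref{slide}) gives $\lambda_{U_{(2)}}(A)\,V=VA$ for $A\in\CR$. Hence $e_1$ commutes
with $\CM_0$, and
\begin{equation}\label{corner}
 e_1\CM_2e_1=V\CR V^*=\CM_0e_1 .
\end{equation}

Let $A\in\End(X\ot F^{\ot m})\subset\CM_1$. By (\ref{slide}) and (T3),
\[
 \tr\bigl(T_{12}\,(\mathrm{id}\ot\lambda_U)(A)\bigr)
 =\tr\bigl((U^{[m]}A\,(U^{[m]})^*\ot I)(I\ot T)\bigr)=\frac nQ\tr A .
\]
Therefore $\tau(e_1A)=Q^{-2}\tau(A)$, and by continuity this holds on all of $\CM_1$. For
$A\in\CM_1$, equation (\ref{corner}) gives $e_1Ae_1=A_0e_1$ with $A_0\in\CM_0$.
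Multiplying by elements of $\CM_0$ and taking traces, we find $A_0=\BE_0(A)$. Tensoring
on the left with $\End(X^{\ot(j-1)})$, we conclude that $e_j$ commutes with $\CM_{j-1}$
and
\begin{equation}\label{jones}
 \BE_j(e_j)=Q^{-2},\qquad e_jAe_j=\BE_{j-1}(A)\,e_j\quad\text{for }A\in\CM_j .
\end{equation}

The rest is the usual pull-down argument \cite{PP}. For $A\in\CM_{j+1}$, relations (T2)
and (\ref{jones}) give
\[ Q^{-2}e_{j+1}Ae_j=e_{j+1}Ae_je_{j+1}e_j=e_{j+1}\BE_j(Ae_j)\,e_j. \]
Applying $\BE_{j+1}$, we get
\begin{equation}\label{pull}
 Ae_j=Q^2\,\BE_j(Ae_j)\,e_j .
\end{equation}
Since $\CM_2$ is a II$_1$ factor, $\sum_iB_ie_1B_i^*=I$ for finitely many $B_i\in\CM_2$.
By (\ref{pull}), we may take $B_i\in\CM_1$. Then $Ae_1=\sum_iB_i\BE_0(B_i^*A)e_1$ for
$A\in\CM_1$. Applying $\BE_1$ to these two equalities yields $\sum_iB_iB_i^*=Q^2I$ and
$A=\sum_iB_i\BE_0(B_i^*A)$. Thus $[\CM_1:\CM_0]=Q^2$.
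\end{proof}

To treat the explicit solution, define linear maps $v_p:E\to Y\ot Y$ by
\begin{equation}\label{v}
 v_p(y)=\sqrt k\ y\ot\varphi_{py}+\sum_b\hat b\ot\gamma_{by}.
\end{equation}
The vectors $h_c=l^{-1/2}\sum_b\bar\Psi_{bc}\,\hat b$ form an orthonormal basis of
$\BC^{\hat B}$, and
\begin{equation}\label{v2}
 v_p(s)=\sqrt k\ s\ot f_{p*s}+\sum_b\hat b\ot s,\qquad
 v_p(c)=\sqrt k\ c\ot\hat c+\sqrt l\ h_c\ot g_c .
\end{equation}
It follows that $v_p^*v_p=(k+l)I$. Set $Y_q=E$ for $q\in S$, and
$Y_q=\BC^B\oplus\BC\hat q$ for $q\in B$. Inspection of (\ref{Wp}) shows that
\begin{equation}\label{supp}
 W_p(Y\ot q)\subset E\ot Y_q .
\end{equation}

\begin{lemma}\label{Local}
For all $p,q,y,z\in K$ and $x\in Y_q$, we have
\begin{align}
\label{L1}
 (W_p\ot I)\,u_p(q,y)&=q\ot v_q(y),\\
\label{L2}
 (v_p^*\ot I)\bigl(x\ot v_q(y)\bigr)&=\sqrt k\ W_p(x\ot y),\\
\label{L3}
 (v_p^*\ot I\ot I)\bigl(x\ot u_q(y,z)\bigr)&=\sqrt k\ W\bigl(W_p(x\ot y)\ot z\bigr).
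\end{align}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Local}]
The vector $\varphi_{sy}$ does not depend on $s\in S$; denote it by $y^\circ$. The first
two lines of (\ref{Wp}) read
\begin{equation}\label{Wshort}
 W_p(s\ot y)=\bar\Phi_{p*s,\,y}\ s\ot y^\circ,\qquad W_p(b\ot y)=b\ot\gamma_{by}.
\end{equation}

We begin with (\ref{L1}) for $q=s$. Put $\alpha=p*s$. Then
\begin{equation}\label{us}
\begin{aligned}
 u_p(s,y)={}&\sum_t\Phi_{\alpha t}\bar\Phi_{ty}\ s\ot t\ot y^\circ
 +\sum_b\Phi_{\alpha b}\ s\ot b\ot\gamma_{by}\\
 &+\sum_b\bar\Phi_{by}\ \hat b\ot s\ot y^\circ .
\end{aligned}
\end{equation}
The map $W_p\ot I$ sends these three sums to
\[
 \sum_t\bar\Phi_{ty}\ s\ot f_t\ot y^\circ,\qquad
 \sum_bs\ot\hat b\ot\gamma_{by},\qquad
 \sum_b\bar\Phi_{by}\ s\ot f_b\ot y^\circ .
\]
Since $\sum_z\bar\Phi_{zy}f_z=\sqrt k\,y$, the total is $s\ot v_s(y)$.

For $q=b$, definition (\ref{u}) becomes
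\begin{equation}\label{ub}
 u_p(b,y)=\sqrt k\ b\ot W_b(\hat b\ot y)+\sqrt l\ h_b\ot W_b(g_b\ot y),
\end{equation}
that is,
\begin{align*}
 u_p(b,t)&=\sqrt k\ b\ot t\ot f_b+\sqrt l\ h_b\ot g_b\ot t,\\
 u_p(b,c)&=\sqrt k\ b\ot g_{bc}\ot\hat c+\sqrt l\ h_b\ot g_{bc}\ot g_c .
\end{align*}
Orthogonality of the columns of $\Psi$ gives $W_p(h_b\ot d)=\bar\Psi_{bd}\,b\ot\hat d$
and $\sum_d\bar\Psi_{dc}\,g_d=\sqrt l\,c$. Consequently,
\begin{gather*}
 \sqrt l\ W_p(h_b\ot g_b)=\sum_db\ot\hat d,\qquad
 W_p(h_b\ot g_{bc})=b\ot h_c,\\
 W_p(b\ot g_{bc})=b\ot c .
\end{gather*}
Together with $W_p(b\ot t)=b\ot t$ and (\ref{v2}), these formulas prove (\ref{L1}) for
$q=b$.

Next, we read off the adjoint of $v_p$ from (\ref{v2}):
\begin{equation}\label{vstar}
\begin{aligned}
 v_p^*(s\ot y)&=\bar\Phi_{p*s,\,y}\ s, \qquad & v_p^*(s\ot\hat c)&=0,\\
 v_p^*(b\ot y)&=0, & v_p^*(b\ot\hat c)&=\sqrt k\ \delta_{bc}\ b,\\
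 v_p^*(\hat b\ot t)&=t, & v_p^*(\hat b\ot\hat c)&=0,\\
 v_p^*(\hat b\ot c)&=g_{bc}. &&
\end{aligned}
\end{equation}
It is enough to check (\ref{L2}) on the letters $x$ spanning $Y_q$.
If $x=s$, then $q\in S$, and the left hand side is
$\sqrt k\,\bar\Phi_{p*s,\,y}\,s\ot y^\circ$.
If $x=b$, it is $\sqrt k\,b\ot\gamma_{by}$.
If $x=\hat b$, then $q=b$, and it is $\sqrt k\,t\ot f_b$ for $y=t$ and
$\sqrt k\,g_{bc}\ot\hat c$ for $y=c$.
In each case this equals $\sqrt k\,W_p(x\ot y)$.

Finally, by (\ref{u}), the left hand side of (\ref{L3}) is
\[
 \sqrt k\ v_p^*(x\ot y)\ot W_y(\varphi_{qy}\ot z)
 +\sum_bv_p^*(x\ot\hat b)\ot W_b(\gamma_{by}\ot z).
\]
By (\ref{L2}), the right hand side is
\[
 \sqrt k\ W\bigl(v_p^*(x\ot y)\ot\varphi_{qy}\ot z\bigr)
 +\sum_bW\bigl(v_p^*(x\ot\hat b)\ot\gamma_{by}\ot z\bigr).
\]
The sums over $b$ agree termwise, because $v_p^*(x\ot\hat b)\in\BC b$. If $y\in S$, the
first terms agree because $v_p^*(x\ot y)\in\BC^S$ and all $W_s$ coincide. If $y\in B$,
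they agree because $\varphi_{qy}=\hat y$ and $W_{p'}(\hat y\ot z)$ does not depend on
$p'\in K$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Sol}]
By (\ref{L1}),
\begin{equation}\label{V2}
 V(p\ot q\ot y)=k^{-1/4}\ p\ot(W_p^*\ot I)\bigl(q\ot v_q(y)\bigr).
\end{equation}
Hence $V^*V=k^{-1/2}(k+l)I=QI$. So (T1) holds and $T$ has rank $k^3$.

Let $x\in Y$. By (\ref{supp}), we can write $W_p(x\ot q)=\sum_{p'\in K}p'\ot x_{p'}$ with
$x_{p'}\in Y_q$. Using (\ref{V}) for $V$, the adjoint of (\ref{V2}) for $V^*$, and then
(\ref{L3}), we obtain
\begin{align*}
 U(p\ot x\ot q\ot y\ot z)
 &=k^{-1/2}\sum_{p'}p\ot p'\ot(v_{p'}^*\ot I\ot I)\bigl(x_{p'}\ot u_q(y,z)\bigr)\\
 &=\sum_{p'}p\ot p'\ot W\bigl(W_{p'}(x_{p'}\ot y)\ot z\bigr)\\
 &=W^{[3]}(p\ot x\ot q\ot y\ot z).
\end{align*}
Thus $U=W^{[3]}$ is unitary, which proves (T2).

It remains to check (T3). Write $[\xi]=\xi\xi^*$ for a vector $\xi$. Since
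$n/Q=k^{3/2}$, we must show that both partial traces of
\[ \sqrt k\ T=\sum_{p,q,y}[p]\ot[u_p(q,y)] \]
are equal to $k^2I$.

Let $\Pi_S,\Pi_B,\Pi_{\hat B}\in\End(X)$ be the projections onto the images under $W_p$
of $\BC^S\ot E$, $\BC^B\ot E$, $\BC^{\hat B}\ot E$. They do not depend on $p$, and their
sum is $I$. By (\ref{u}), the terms with $q\in S$ contribute to $\sqrt k\,\tr_1T$ the
operator
\[
 \sum_{p,s}\Bigl(k\,W_s\bigl([f_{p*s}]\ot I\bigr)W_s^*
 +\sum_bW_b\bigl([s]\ot I\bigr)W_b^*\Bigr)
 =k(k-l)(\Pi_S+\Pi_B)+kl\,\Pi_S .
\]
Here we used that all $W_s$ coincide and that $p*s$ takes each value in $K$ exactly $k-l$
times. By (\ref{ub}), the terms with $q\in B$ contribute $k^2\Pi_{\hat B}+kl\,\Pi_B$. The
total is $k^2I$.

For $\tr_2T$, fix $p$ and $q$, and trace $\sum_y[u_p(q,y)]$ over the last two factors
$E\ot Y$. For $q=s$, the result is supported on $\BC s\oplus\BC^{\hat B}$. By (\ref{us}),
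its entries at the positions $(s,s)$, $(\hat b,\hat c)$, and $(s,\hat b)$ are
\[
 k^2,\qquad \sum_y\bar\Phi_{by}\Phi_{cy}=k\,\delta_{bc},\qquad
 \Phi_{\alpha s}\sum_y\bar\Phi_{sy}\Phi_{by}=0 .
\]
For $q=b$, the vectors $W_b(\hat b\ot y)$ and $W_b(g_b\ot y)$ in (\ref{ub}) are
orthonormal, so the result is $k^2[b]+kl\,[h_b]$. The sum over $q$ acts as $k^2$ on $E$
and as $k(k-l)+kl=k^2$ on $\BC^{\hat B}$. This proves (T3).
\end{proof}

The next lemma is a version of Ocneanu's compactness argument, cf.\ \cite{CP,JS}.

\begin{lemma}\label{Compact}
Let $G:X\ot E\to E\ot X$ be a gate such that
$\CC=\lambda_G(\CR)'\cap(\End(X)\ot\CR)$ is finite dimensional. Then
$\CC\subset\End(X)$, and there is an automorphism $\theta$ of $\CC$ such that
\begin{equation}\label{theta}
 G\,(Z\ot I)\,G^*=I\ot\theta(Z)\qquad\text{for all }Z\in\CC .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Compact}]
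Conjugation by $G$ is a trace preserving isomorphism from $\End(X)\ot\CR$ onto
$\End(E)\ot\End(X)\ot\CR$. It carries $\lambda_G(\CR)$ onto $\End(E)\ot\lambda_G(\CR)$,
and hence $\CC$ onto $I\ot\CC$. This defines an automorphism $\theta$ of $\CC$, and
conjugation by $G^{[m]}$ sends $Z$ to $I\ot\theta^m(Z)$. Measuring distances in the
$L^2$ norm of $\tau$, we get
\[
 \mathrm{dist}\bigl(\theta^m(Z),\End(X)\bigr)
 =\mathrm{dist}\bigl(Z,\End(X\ot E^{\ot m})\bigr)\longrightarrow0 .
\]
Since $\theta$ is a unitary operator on a finite dimensional space, $\theta^m$ tends to
the identity along a sequence of integers $m\to\infty$. Hence $Z\in\End(X)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Irr}]
By Propositions~\ref{Index} and~\ref{Sol}, Lemma~\ref{Compact} applies to $W$. Let
$Z\in\CC$ and $Z'=\theta(Z)$. Since $W$ preserves the first letter,
$Z\ot I=W^*(I\ot Z')W$ is block diagonal with respect to it. So $Z=\sum_p[p]\ot Z_p$ with
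$Z_p\in\End(Y)$. The same holds for $Z'\in\CC$, and (\ref{theta}) becomes
\begin{equation}\label{ZZ}
 W_p\,(Z_p\ot I)\,W_p^*=\sum_q[q]\ot Z'_q\qquad\text{for every }p.
\end{equation}
Hence $Z_p\ot I$ commutes with $W_p^*([q]\ot I)W_p$. So $Z_p$ commutes with the
compression of this operator to $Y\ot y$, for any $y$. By (\ref{Wp}), the compression is
$[s]$ for $(q,y)=(s,c)$ and $[b]$ for $(q,y)=(b,t)$. Both $S$ and $B$ are nonempty, so
$Z_p\,y=\zeta_p(y)\,y$ for all $y\in K$ and some scalars $\zeta_p(y)$. Likewise
$Z'_p\,y=\zeta'_p(y)\,y$.

Apply (\ref{ZZ}) to the vector $W_p(s\ot t)$. This gives $Z'_sf_t=\zeta_p(s)f_t$. No
coordinate of $f_t$ vanishes, so
\begin{equation}\label{zeta}
 \zeta'_s(y)=\zeta_p(s)\qquad\text{for all }p,\ s,\ y.
\end{equation}
In particular, $\zeta_p(s)$ does not depend on $p$. Next, apply (\ref{ZZ}) to
$W_p(\hat b\ot s)=s\ot f_b$. This gives $Z_p\hat b=\zeta_p(s)\,\hat b$, so $\zeta_p(s)$
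does not depend on $s$ either. Thus all $Z_p$ act on $\BC^S\oplus\BC^{\hat B}$ by one
scalar $\zeta$.

The same conclusion holds for $Z'$, and by (\ref{zeta}) its scalar is also $\zeta$.
Finally, applying (\ref{ZZ}) to $W_p(b\ot t)=b\ot t$ gives
$\zeta_p(b)=\zeta'_b(t)=\zeta$. Hence $Z=\zeta I$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
For $k\leq a<2k$, use Propositions~\ref{Sol} and~\ref{Irr} with $l=a-k$. In general,
write $a=\sum_ia_i$ with $k\leq a_i<2k$, and let $V_i:F\to X_i\ot X_i$ be the
corresponding maps (\ref{V}). As in the direct sum construction of \cite{By3}, put
$X=\bigoplus_iX_i$ and $V=\sum_iV_i$. Then $V^*V=k^{-1/2}a\,I$, and $U=\bigoplus_iU_i$ is
unitary. Both partial traces of $V_iV_j^*$ vanish for $i\neq j$, so both partial traces
of $VV^*$ equal $k^{3/2}I$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Values}]
Write $a=mk+l$ with $m\geq1$ and $0<l<k$. The integers $k'=m^2k$ and $a'=ma$ satisfy
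$k'<a'<2k'$ and $(a')^2/k'=a^2/k$, so Theorem~\ref{Main} applies. If $Q=a/j$ is in lowest
terms and $Q>j>1$, take $k=j^2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{New}]
A solution exists by Theorem~\ref{Main}. Suppose that the pair is split. As $k$ is prime
and $k^3\mid m_im_{i'}$, every orbit of the involution contains an index $i$ with
$k^2\mid m_i$. Since $k^2<n<2k^2$, there is only one orbit, and it has $m_i=k^2$ and
$m_{i'}=kl$. But $kl$ does not divide $rm_i=k^5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Endo}]
Consider the gate $G:X\ot(E\ot Y)\to(E\ot Y)\ot X$ that acts as $W$ on $X$ and $E$, and
as the identity on the additional factor $Y$. Under the identification
$\CR_{E\ot Y}=\CR_E\ot\CR_Y$, we have $\lambda_G=\lambda_W\ot\mathrm{id}$. By
Propositions~\ref{Index}, \ref{Sol}, and~\ref{Irr}, its image is an irreducible subfactor
of index $(k+l)^2/k$.

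Since $E\ot Y=X=\BC^n$, the matrix $w=G^*$ lies in $M_n\ot M_n$, and
$\End(X)\ot\CR_X=\CR_X$. Comparing (\ref{lam}) with (\ref{sigma}), we see that
$\lambda_G=\sigma_w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Std}]
Put $\CC_j=\CM_0'\cap\CM_j$. It contains $\CT_j$. By Lemma~\ref{Compact}, applied to
$W_{(j)}$, it lies in $\End(X^{\ot j})$. Let $B=\{o\}$, and let $H\subset X$ be spanned
by $\xi_0=o\ot o$ and $\xi_1=o\ot\hat o$.

\smallskip
{\it Step 1: the subspace $H^{\ot j}$ is invariant under $\CC_j$.}
By (\ref{Wp}),
\[
 W(\xi\ot o)=o\ot\xi\quad\text{for }\xi\in H,\qquad
 W^{[2]}(X\ot o\ot o)\subset E^{\ot2}\ot H .
\]
So, for $i+2\leq m$, the map $W^{[m]}$ sends $X\ot E^{\ot i}\ot o^{\ot(m-i)}$ into
$E^{\ot(i+2)}\ot o^{\ot(m-i-2)}\ot H$. Take $m=2j$ and use this $j$ times. We find that
$W_{(j)}^{[m]}$ sends $X^{\ot j}\ot o^{\ot m}$ into $E^{\ot m}\ot H^{\ot j}$. For
$Z\in\CC_j$ and $\xi\in H^{\ot j}$, equation (\ref{theta}) now gives
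\[
 o^{\ot m}\ot\theta^m(Z)\,\xi=W_{(j)}^{[m]}(Z\xi\ot o^{\ot m})\in E^{\ot m}\ot H^{\ot j}.
\]
Since $\theta$ is onto, the claim follows. Denote the restriction map by $\pi_j$.

\smallskip
{\it Step 2: $\pi_j$ is injective.}
By (\ref{us}) and (\ref{ub}), the only vector $p\ot u_p(q,y)$ that is not orthogonal to
$H\ot H$ is
\[ \omega=o\ot u_o(o,o)=\sqrt k\ \xi_0\ot\xi_1+\xi_1\ot\xi_0 . \]
Thus $\pi_2(T)=k^{-1/2}\omega\omega^*\neq0$. Suppose that $Z\in\CC_j$ is positive and
$\pi_j(Z)=0$. We have $\BE_{j-1}(Z)\in\CC_{j-1}$, and restricting (\ref{jones}) to
$H^{\ot(j+1)}$ shows that $\pi_{j-1}(\BE_{j-1}(Z))=0$. Continuing down to $\CC_0=\BC$, we
get $\tau(Z)=0$, so $Z=0$.

\smallskip
{\it Step 3: relations in a minimal counterexample.}
Suppose that $j$ is minimal with $\CC_j\neq\CT_j$. By Proposition~\ref{Irr}, $j\geq2$.
The orthogonal complement $\CK$ of $\CT_j$ in $\CC_j$ is a nonzero $\CT_j$-bimodule,
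closed under adjoints. We claim that, for $Z\in\CK$ and $1\leq i<j$,
\begin{equation}\label{caps}
 e_iZ=Ze_i=0,\qquad e_j(Z\ot I)e_j=0,\qquad e_1(I\ot Z)e_1=0 .
\end{equation}

The element $\BE_{j-1}(Z)$ lies in $\CC_{j-1}=\CT_{j-1}$ and is orthogonal to
$\CT_{j-1}$, so it vanishes. With (\ref{jones}), this gives the second relation. Applying
the same observation to $Ze_{j-1}\in\CK$ and using (\ref{pull}), we get
$\CK e_{j-1}=0$. Each $e_i$ lies in the ideal of $\CT_j$ generated by $e_{j-1}$, so the
first relation follows.

For the third, note that $I\ot Z$ commutes with $\CM_1$. By (\ref{corner}),
$e_1(I\ot Z)e_1$ commutes with $e_1\CM_2e_1$. Hence it lies in
$(\CM_2'\cap\CM_{j+1})e_1$, that is, it equals $Q^{-1}T\ot Z'$ with $Z'\in\CC_{j-1}$.
Tracing over the first two factors and using (T3), we obtain $Z'=n^{-1}\tr_1Z$. This
element is orthogonal to $\CT_{j-1}=\CC_{j-1}$, so $Z'=0$.

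\smallskip
{\it Step 4: solving these relations on $H^{\ot j}$.}
Label the product basis vectors $\xi_\mu$ of $H^{\ot j}$ by words $\mu$ in $0$ and $1$.
Let $|\mu|$ be the number of ones, and let $\inv\mu$ be the number of pairs in which a
one precedes a zero. Put $\kappa=-\sqrt k$. By the first relation in (\ref{caps}), the
entries of $\pi_j(Z)$ have the form
\[ Z_{\mu,\nu}=\kappa^{\inv\mu+\inv\nu}\,C_{|\mu|,|\nu|}. \]
The other two relations say that, for words $\mu,\nu$ of length $j-1$,
\[ kZ_{\mu0,\nu0}+Z_{\mu1,\nu1}=0,\qquad Z_{0\mu,0\nu}+kZ_{1\mu,1\nu}=0 . \]
So, for $0\leq m,m'\leq j-1$,
\[
 \kappa^{m+m'+2}\,C_{m,m'}+C_{m+1,m'+1}=0,\qquad
 C_{m,m'}+\kappa^{2j-m-m'}\,C_{m+1,m'+1}=0 .
\]
The determinant of this system is $k^{j+1}-1\neq0$. Hence only $C_{0,j}$ and $C_{j,0}$
can be nonzero. Thus $\pi_j(\CK)$ lies in the span of the two off-diagonal matrix units
between $\xi_0^{\ot j}$ and $\xi_1^{\ot j}$.

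Choose a nonzero $Z=Z^*\in\CK$. By Step~2, $\pi_j(Z^2)$ is a positive multiple of
$[\xi_0^{\ot j}]+[\xi_1^{\ot j}]$. Write $Z^2=A+Z_1$ with $A\in\CT_j$ and $Z_1\in\CK$.
Both $\pi_j(Z^2)$ and $\pi_j(A)$ preserve the number of ones, so $\pi_j(Z_1)=0$.

The vectors $\xi_0^{\ot j}$ and $\sum_{|\mu|=1}\kappa^{\inv\mu}\xi_\mu$ are annihilated
by all $e_i$, $i<j$. Therefore $A$ acts on both by the same scalar. But $\pi_j(Z^2)$ is
nonzero on the first vector and, since $j\geq2$, zero on the second. This contradiction
completes the proof.
\end{proof}

\end{document}
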